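# Exact Strong Converse Exponent for a Heegard-Berger Problem with Degraded Reconstruction Sets

Claude

*Autonomous unpublished manuscript*

### Abstract

We study the Heegard-Berger problem in which all decoders reproduce one source component and one decoder also reproduces a second component. Benammar and Zaidi found the rate-distortion function for two decoders. We determine how fast the probability of success vanishes at every lower rate. When the two side information sequences are conditionally independent given the source, with no ordering between them, the exponent has a single-letter expression and the converse holds at every blocklength. The result allows any number of further decoders whose side information is degraded with respect to that of the decoder with the larger demand, and it gives the rate-distortion function of this many-decoder model. For two decoders with arbitrarily dependent side information, the exponent is the regularization of the same expression, and is at least half of its value under conditional independence. Finally, we show that the regularization cannot be removed: for one lossless problem, no finite-letter version of the expression is exact.

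## I. Introduction

Wyner and Ziv [1] solved the problem of lossy source coding with side information at the decoder. Sgarro [2] treated lossless coding for several decoders, and Heegard and Berger [3] gave a lossy scheme for two decoders that is optimal when the side information is degraded. Timo, Oechtering and Wigger [4] weakened this ordering. Benammar and Zaidi [5] removed it and ordered the demands instead. In their model both decoders recover a component $S_2$, and Decoder 1 also recovers a component $S_1$ to within a given distortion. They found the rate-distortion function when $S_2$ is recovered losslessly [5, Theorem 1], and when it is recovered under the common reconstruction constraint of Steinberg [6], see [5, Theorem 3]. They later added private links [7]. They also pointed out the difficulty of passing to more decoders [5, Remark 3].

These theorems locate the rate below which the probability of success cannot tend to one. A finer question asks for the exponent of that probability at each such rate. For one decoder, the answer was given by Oohama and Han [8] in the lossless case. For the Wyner-Ziv problem, Oohama [9] proved that the exponent is positive. Watanabe [10] determined it, building on the change-of-measure method of [11], [12] and on the solution of the one-helper problem in [13]. With several decoders, Zhou and Hero [14] bounded the exponent for causal side information, and Escolà-Farràs *et al.* [15] found it at rate zero for two parties who guess a uniform source from independent outputs of one channel. To our knowledge, the exact exponent was not known for any lossy problem in which two decoders have different non-causal side information.

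First, we give a single-letter expression for the exponent in both models of [5], at all rates and distortion levels, when the side information sequences are conditionally independent given the source. The two side information channels are arbitrary. The theorem holds for $K\ge 2$ decoders, provided the additional ones have side information degraded with respect to that of Decoder 1. The rate at which the exponent vanishes is the rate-distortion function, so we also obtain a $K$-decoder extension of [5, Theorems 1 and 3].

Next, we ask whether conditional independence can be dropped. It plays no role for the rate-distortion function. For the exponent, we prove a regularized formula and single-letter bounds for all two-decoder sources. We then show that the single-letter expression, and each of its finite-letter extensions, can fail.

### A. Outline and Notation

Section II defines the problem. Section III states the main result and its consequences. Section IV treats arbitrarily dependent side information. The main proofs are in the appendices.

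All alphabets are finite and logarithms are to base 2. We write $|t|^+=\max\{t,0\}$, $A^i=(A_1,\dots,A_i)$ and $A_i^n=(A_i,\dots,A_n)$. For variables that already carry a subscript, $Y_k^i=(Y_{k,1},\dots,Y_{k,i})$ and $Y_{k,i}^n=(Y_{k,i},\dots,Y_{k,n})$. The notation $A-B-C$ denotes a Markov chain, and $h_2$ is the binary entropy function.

## II. Problem Setup and Definitions

Let $(S_1,S_2,Y_1,\dots,Y_K)$, $K\ge2$, be a memoryless source with pmf $P$. Put
$$X=(S_1,S_2),\qquad Y=(Y_1,\dots,Y_K),\qquad Z=(Y_3,\dots,Y_K),$$
where $Z$ is constant if $K=2$. For $j=1,2$, let $d_j:\mathcal S_j\times\hat{\mathcal S}_j\to\mathbb R_+$ be a distortion measure, normalized so that $\min_{\hat s}d_j(s,\hat s)=0$ for every $s$. Fix $D_1,D_2\ge0$.

*Definition 1:* For $R\ge 0$, an $(n,R)$ code consists of:

- a message $W=f(X^n)\in\{1,\dots,\lfloor 2^{nR}\rfloor\}$;
- an encoder reconstruction $\hat S_2^n=g_s(X^n)$;
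- an estimate $g_k(W,Y_k^n)$ of $\hat S_2^n$ at each Decoder $k$;
- a reconstruction $\hat S_1^n=g_0(W,Y_1^n)$ at Decoder 1.

The code *succeeds* if $g_k(W,Y_k^n)=\hat S_2^n$ for all $k$ and
$$\frac1n\sum_{i=1}^n d_j(S_{j,i},\hat S_{j,i})\le D_j,\qquad j=1,2. \tag{1}$$

If $d_2$ is the Hamming distortion and $D_2=0$, every decoder must recover $S_2^n$ exactly. For $K=2$ this is the model of [5, Theorem 1]. For general $d_2$, the decoders must agree with the encoder in the sense of [6], as in [5, Theorem 3].

*Definition 2:* Let $P_c^*(n,R)$ be the largest success probability of an $(n,R)$ code. The rate-distortion function $R(D_1,D_2)$ is the infimum of the rates $R$ with $P_c^*(n,R)\to1$. The *strong converse exponent* is
$$G(R)=\lim_{n\to\infty}-\frac1n\log P_c^*(n,R). \tag{2}$$

The existence of the limit is part of our results. Randomized codes are mixtures of deterministic ones, so they do not increase $P_c^*$.

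*Definition 3:* A *test distribution* is a pmf $Q$ of $(\hat S_2,U_0,U_1,X,Y)$ with the following properties. Writing
$$V=(\hat S_2,U_0),\qquad U=(\hat S_2,U_0,U_1),$$
we require $\mathbb E_Q\,d_2(S_2,\hat S_2)\le D_2$, and $\mathbb E_Q\,d_1(S_1,\Phi(U,Y_1))\le D_1$ for some function $\Phi$. No Markov chain is imposed, and $Q_{XY}$ need not equal $P$. With all information quantities computed under $Q$, define
$$\begin{aligned}
r_1&=I(U;X)-I(U;Y_1),\\
r_2&=r_1+I(V;Y_1)-I(V;Y_2),\\
r_k&=r_1+I(\hat S_2;Y_1)-I(\hat S_2;Y_k),\qquad 3\le k\le K,
\end{aligned}\tag{3}$$
$$r(Q)=\max_k r_k,\qquad \Delta(Q)=D(Q_{XY}\|P)+I(U;Y|X), \tag{4}$$
and
$$F(R)=\min_Q\Big\{\Delta(Q)+|r(Q)-R|^+\Big\}. \tag{5}$$

By Lemma 1 in Appendix A, the minimum is attained with $|\mathcal U_0|,|\mathcal U_1|\le|\hat{\mathcal S}_2||\mathcal X||\mathcal Y|+4$.

## III. HB Problem with Conditionally Independent Side Information

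In this section we consider sources for which
$$Y_2-X-Y_1-(Y_3,\dots,Y_K) \tag{6}$$
is a Markov chain. For $K=2$, this says only that $Y_1$ and $Y_2$ are conditionally independent given $X$.

### A. Main Result

*Theorem 1 (Strong Converse Exponent):* Assume (6). For all $R,D_1,D_2\ge0$,
$$G(R)=F(R),\qquad\text{and}\qquad P_c^*(n,R)\le 2^{-nF(R)}\ \text{ for every } n. \tag{7}$$

**Proof:** See Appendix A.

Call $Y_k$ *stochastically degraded* with respect to $Y_1$ if $P_{XY_k}$ can be obtained from $P_{XY_1}$ by passing $Y_1$ through a channel.

*Corollary 1 (Rate-Distortion Function for $K$ Decoders):* Let $Y_1$ and $Y_2$ be arbitrary, and let each of $Y_3,\dots,Y_K$ be stochastically degraded with respect to $Y_1$. Then, whether or not (6) holds,
$$R(D_1,D_2)=\min\ \max\left\{\begin{array}{l} I(U;X|Y_1),\\[2pt] I(V;X|Y_2)+I(U;X|VY_1),\\[2pt] \max_{k\ge3} I(\hat S_2;X|Y_k)+I(U;X|\hat S_2Y_1)\end{array}\right\}, \tag{8}$$
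where the minimum is over test distributions with $Q_{XY}=P$ and $U-X-Y$. Under (6), $G(R)>0$ if and only if $R<R(D_1,D_2)$.

**Proof:** Failure is a union of $K$ events, the $k$th of which depends only on $(X^n,Y_k^n)$. Hence both sides of (8) depend only on the marginals $P_{XY_k}$, and we may assume (6).

The distributions allowed in (8) are those with $\Delta(Q)=0$, and for them the maximum in (8) equals $r(Q)$. Since the minimum in (5) is attained, $F(R)>0$ exactly when $R$ is below the right side of (8). Theorem 1 then gives the converse. The last paragraph of Appendix A shows that $P_c^*(n,R)\to1$ at all larger rates. □

*Remark 1:* For $K=2$, (8) is the formula of [5, Theorem 3]. With $\hat S_2=S_2$ it is that of [5, Theorem 1]. Every pair of channels $P_{Y_1|X},P_{Y_2|X}$ is compatible with (6). Thus Theorem 1 recovers those thresholds and gives the exact behavior below them.

*Remark 2:* For lossless $S_2$, Corollary 1 also holds under the expected distortion criterion of [5]. Achievability follows because $d_1$ is bounded. For the converse, we may again assume (6). By Markov's inequality, codes with vanishing error and expected distortion at most $D_1+o(1)$ succeed at level $D_1+\delta$ with probability bounded away from zero. Theorem 1 applies, and the compactness in Lemma 1 lets $\delta\downarrow0$.

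*Remark 3:* In Corollary 1, the variables $Y_2,\dots,Y_K$ need not be ordered among themselves, and $Y_2$ may be incomparable with all the others. This answers the many-decoder question of [5, Remark 3] for one class of sources. We do not solve it for arbitrary side information.

### B. Discussion

The term $\Delta(Q)$ in (5) is the price of an atypical source and of atypical agreement between codewords and side information. The term $|r(Q)-R|^+$ is the price of the missing rate. It contains the largest of the decoders' deficits, not their sum. The use of a Markov penalty as part of the exponent comes from [9], [13], [10].

The converse conditions on success, as in [11], [12], [10]. This destroys the memorylessness and the Markov chains used in [5]. We apply the Csiszár sum identity twice along the same time order. One application compares $Y_1$ with $Y_2$, as in [4], [5]. The other follows [10], but compares $Y_1$ with the pair $(X,Y_2)$. The two auxiliary variables are then nested, as (5) requires. Adding $Y_2$ to the source leaves an extra entropy term. It can be controlled because conditional independence survives conditioning on success.

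The direct part gives each message its own three-layer superposition code. Decoder 2 uses indirect decoding, as in the multilevel broadcast channel of Nair and El Gamal [16]. We use the likelihood encoder of [17] and a divergence estimate of the type in [18]. The encoder commits only to the message and the first layer, so it benefits from every choice of the other layers that fits the source. This makes (5) achievable even when some of the differences of mutual informations are negative.

### C. Special Cases

Here $K=2$.

*1) Physically degraded side information:* If $X-Y_1-Y_2$, then (7) holds as well.

To see this, apply Theorem 1 to three decoders with side information $Y_1$, $X$ and $Y_2$, in this order. The added decoder can compute $g_s(X^n)$, so $P_c^*$ is unchanged. Take an optimal test distribution for this three-decoder problem and move $U_0$ into $U_1$. The result is a test distribution for the original problem with the same $\Delta$, whose $r_1,r_2$ are the former $r_1,r_3$. This proves the bound in (7). The direct part in Appendix A holds for every source.

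With $Y_2=Y_1$ and constant $S_2$, we recover Watanabe's exponent [10] for distortion measures that do not involve the side information. The randomized reconstruction in his formula can be removed by Lemma 2.

*2) Lossless reconstruction:* Let both distortions be Hamming and $D_1=D_2=0$. Then $\hat S_2=S_2$, and $X$ is a function of $(U,Y_1)$, so $r_1=H(X|Y_1)-I(U;Y_1|X)$. Replacing $U_1$ by $X$ lowers $\Delta$ by $I(U_1;Y|XV)$ and raises $r$ by the no larger amount $I(U_1;Y_1|XV)$. Hence
$$\begin{aligned}F(R)=\min_{Q_{U_0XY}}\ &D(Q_{XY}\|P)+I(U_0;Y|X)\\
&+\Big|H(X|Y_1)-I(U_0;Y_1|X)+\big|I(S_2U_0;Y_1)-I(S_2U_0;Y_2)\big|^+-R\Big|^+ .\end{aligned}\tag{9}$$
Under (6), this is the exponent for [5, Corollary 1].

*3) A single common source:* If in addition $S_1$ is constant, then $r_j=H(X|Y_j)-I(U_0;Y_j|X)$, and the same argument removes $U_0$:
$$F(R)=\min_{Q_{XY}}\ D(Q_{XY}\|P)+\Big|\max_{j=1,2}H(X|Y_j)-R\Big|^+. \tag{10}$$

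## IV. HB Problem with Arbitrarily Dependent Side Information

In this section $K=2$ and $P$ is arbitrary.

### A. Role of the Dependence

Unlike the rate-distortion function, the exponent is not determined by the marginals $P_{XY_1}$ and $P_{XY_2}$.

*Example 1:* Let $X=S_2$ be a fair bit, to be recovered losslessly. Let each $Y_j$ be $X$ erased with probability $1/2$, so that the minimum rate is $1/2$. We compare independent erasures with identical erasures. In both cases (10) is exact, by Theorem 1 and Section III-C.

The objective in (10) is convex in $Q_{XY}$. Indeed, with $\ell=\mathbb E_Q[-\log P]$, it is the maximum of the convex functions $\ell-H(XY)$ and $\ell-H(Y_j)-H(Y_{3-j}|XY_j)-R$. We may therefore take $Q$ symmetric under flipping $X$ and under exchanging the decoders. Then $H(X|Y_j)$ is the erasure probability $\tau$ under $Q$, and
$$G(R)=\min_\tau\ \alpha\,(1-h_2(\tau))+|\tau-R|^+,$$
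with $\alpha=2$ for independent erasures and $\alpha=1$ for identical erasures. For $\sqrt2-1\le R\le1/2$, the exponents are $2(1-h_2(R))$ and $1-h_2(R)$, respectively. □

### B. Strong Converse Exponent

Let $F^{(m)}(R)$ be $1/m$ times the function (5) for the source $P^m$ at rate $mR$, with distortions averaged over the $m$ letters. Let $F^\perp$ be the function (5) for the source $P_XP_{Y_1|X}P_{Y_2|X}$. Put $\lambda=\min_Q\{\Delta(Q)+r(Q)\}$.

*Theorem 2 (General Sources):* For every source and every $R\ge0$,
$$G(R)=\lim_{m\to\infty}F^{(m)}(R)=\inf_m F^{(m)}(R). \tag{11}$$
For every $n$,
$$-\frac1n\log P_c^*(n,R)\ \ge\ \max\Big\{\tfrac12F^\perp(R),\ \lambda-R\Big\}. \tag{12}$$
Moreover, $G(R)=F(R)=\lambda-R$ whenever $R\le r(Q^*)$ for some $Q^*$ that attains $\lambda$.

**Proof:** See Appendix B.

In particular, $G(R)>0$ at all rates below the rate-distortion function of [5]. Example 1 shows that the factor $1/2$ in (12) cannot be increased.

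Theorems 1 and 2 suggest that $G=F$ for every source. This is false, and no finite amount of blocking repairs it.

*Theorem 3 (No Finite-Letter Version Is Exact):* There are a source, with both components to be recovered losslessly, and a rate $R$ such that
$$G(R)<F^{(m)}(R)\qquad\text{for every } m\ge1 .$$

**Proof:** See Appendix C.

*Remark 4:* In the example, the decoders see adjacent windows on a cycle of six data strings, and the window position is a random variable that both observe. Moving a window by one step changes its entropy by at most the length of one string. A code can link two letters so that their windows move in opposite directions, and the two changes then tend to have the same sign. These larger fluctuations make success more likely. Theorem 3 concerns the expression (5) and its extensions. It does not exclude a formula of a different form.

## Appendix A
## Proof of Theorem 1

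For a pmf $Q$, write $\ell=\mathbb E_Q[-\log P(X,Y)]$, so that
$$\Delta=\ell-H(X)-H(Y|XU). \tag{13}$$

*Lemma 1:* Let $\kappa=|\hat{\mathcal S}_2||\mathcal X||\mathcal Y|$. Every test distribution can be replaced by one with the same $\Delta,r_1,\dots,r_K$ and with $|\mathcal U_0|,|\mathcal U_1|\le\kappa+4$. All our minima over test distributions are attained.

**Proof:** The distortions, $\Delta$ and the $r_k$ are determined by $Q_{\hat S_2XY}$ and the four numbers
$$\mathbb E d_1,\quad H(Y|XU),\quad H(X|U)-H(Y_1|U),\quad H(Y_1|V)-H(Y_2|V).$$
All are averages over the values of $U_0$, so Carathéodory's theorem reduces $\mathcal U_0$ to $\kappa+4$ points. For each $u_0$, the same argument applied to the conditional pmf and the first three numbers reduces $\mathcal U_1$. On fixed alphabets there are finitely many functions $\Phi$. The test distributions with $Q_{XY}\ll P$ thus form a compact set, on which $\Delta$ and the $r_k$ are continuous. □

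*Lemma 2:* Let $(\hat S_1,U,X,Y)$ satisfy $\mathbb E d_j(S_j,\hat S_j)\le D_j$ for $j=1,2$, where $\hat S_1$ need not be a function of $(U,Y_1)$. Define $\Delta$ and $r$ by (3) and (4), and put
$$\Delta^*=\Delta+I(\hat S_1;XY|UY_1).$$
Then some test distribution $Q'$ has $\Delta(Q')=\Delta^*-\gamma$ and $r(Q')=r+\gamma$, with $\gamma\ge0$. In particular, $F(R)\le\Delta^*+|r-R|^+$.

**Proof:** Define a random map $\phi:\mathcal Y_1\to\hat{\mathcal S}_1$ as follows. Set $\phi(Y_1)=\hat S_1$. For $y\ne Y_1$, draw $\phi(y)$ independently from the law of $\hat S_1$ given $U$ and $Y_1=y$, chosen arbitrarily where it is undefined. Given $(U,Y_1)$, the law of $\phi$ does not depend on $Y_1$. Hence
$$I(\phi;Y_1|U)=0,\qquad I(\phi;XY|U)=I(\hat S_1;XY|UY_1).$$
Replace $U_1$ by $(U_1,\phi)$, and put $\gamma=I(\phi;X|U)$. Each $r_k$ increases by $\gamma$, and $\Delta$ increases by $I(\phi;Y|XU)=I(\phi;XY|U)-\gamma$. □

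### A. Proof of converse

Fix an $(n,R)$ code with success probability $P_c>0$. Throughout this subsection, $(X^n,Y^n)$ has the law $\tilde P$ obtained by conditioning $P^n$ on success. Then $D(\tilde P\|P^n)=-\log P_c$, and (1) holds surely.

Put $T=(W,\hat S_2^n)$, a function of $X^n$. Every decoder recovers $\hat S_2^n$, so
$$H(T|Y_k^n)\le H(W)\le nR,\qquad 1\le k\le K. \tag{14}$$
The indicator of success is a function of $(x^n,y_2^n)$ times a function of $(x^n,y_1^n,z^n)$. By (6), $P^n$ factors in the same way. Therefore, under $\tilde P$,
$$Y_2^n-X^n-Y_1^n. \tag{15}$$

We use the Csiszár sum identity in the form
$$H(Y_1^n|T)-H(A^n|T)=\sum_{i=1}^n\Big[H(Y_{1,i}|TA^{i-1}Y_{1,i+1}^n)-H(A_i|TA^{i-1}Y_{1,i+1}^n)\Big]. \tag{16}$$
It holds for every sequence $A^n$, because the $i$th term equals $H(A^{i-1}Y_{1,i}^n|T)-H(A^iY_{1,i+1}^n|T)$.

*Single-letter variables:* Let $J$ be uniform on $\{1,\dots,n\}$ and independent of everything else. Let $X,Y_1,Y_2,\hat S_1,\hat S_2$ be the $J$th letters of the corresponding sequences, and put
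$$U_0=(J,T,Y_2^{J-1},Y_{1,J+1}^n),\qquad U_1=X^{J-1}.$$
Note that $\hat S_2$ is a function of $U_0$. Draw a new variable $Z$ from the law of $Z_J$ given $(\hat S_2,Y_1)$, conditionally independently of all the other variables.

The distortion conditions of Lemma 2 hold. By (6), $\log P$ is a function of $(x,y_1,y_2)$ plus a function of $(y_1,z)$. Replacing $Z_J$ by $Z$ therefore does not change $\ell$, and
$$-\log P_c=n\ell-H(X^nY^n). \tag{17}$$

Put $h=H(XY_2|UY_1\hat S_1)$ and $h'=H(Z|\hat S_2Y_1)$. From (13), (3) and the construction of $Z$,
$$\begin{aligned}
\Delta^*&=\ell-I(U;X)-H(Y_1|U)-h-h',\\
\Delta^*+r_1&=\ell-H(Y_1)-h-h',\\
\Delta^*+r_2&=\ell-H(Y_2)-H(Y_1|U_0)+H(Y_2|U_0)-h-h',\\
\Delta^*+r_k&=\ell-H(Y_k)-H(Y_1Z|\hat S_2Y_k)-h,\qquad k\ge3.
\end{aligned}\tag{18}$$

The sequence $\hat S_1^n$ is a function of $(T,Y_1^n)$. Hence
$$H(X^nY_2^n|TY_1^n)=\sum_iH(X_iY_{2,i}|TX^{i-1}Y_2^{i-1}Y_1^n)\le nh. \tag{19}$$
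Also $H(Z^n|TY_1^n)\le nh'$, so
$$H(X^nY^n)\le H(TY_1^n)+n(h+h'). \tag{20}$$

*Bounds that involve the rate:* By (14),
$$H(TY_1^n)\le nH(Y_1)+nR.$$
By (14) and (16) with $A=Y_2$,
$$\begin{aligned}H(TY_1^n)&=H(TY_2^n)+H(Y_1^n|T)-H(Y_2^n|T)\\
&\le n\big[H(Y_2)+R+H(Y_1|U_0)-H(Y_2|U_0)\big].\end{aligned}$$
For $k\ge3$, (14) and (19) give
$$\begin{aligned}H(X^nY^n)&\le H(TY_k^n)+H(Y_1^nZ^n|TY_k^n)+H(X^nY_2^n|TY_1^n)\\
&\le n\big[H(Y_k)+R+H(Y_1Z|\hat S_2Y_k)+h\big].\end{aligned}$$
Combining these three bounds with (17), (18) and (20), we obtain
$$-\log P_c\ge n(\Delta^*+r-R). \tag{21}$$

*The bound without the rate:* Apply (16) with $A=(X,Y_2)$. Since $T$ is a function of $X^n$,
$$H(TY_1^n)=H(X^nY_2^n)+n\big[H(Y_1|U)-H(XY_2|U)\big].$$
We have $H(X^n)\le nH(X)$. By (15),
$$H(Y_2^n|X^n)=\sum_iH(Y_{2,i}|X^nY_2^{i-1}Y_1^n)\le nH(Y_2|XU).$$
Therefore $H(TY_1^n)\le n[I(U;X)+H(Y_1|U)]$. With (17), (18) and (20), this gives
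$$-\log P_c\ge n\Delta^*. \tag{22}$$

By (21), (22) and Lemma 2, $-\log P_c\ge nF(R)$. □

### B. Proof of achievability

This part does not use (6). Fix a test distribution $Q$ with $\Delta(Q)<\infty$.

We first make the distortion constraints slack. Mix $Q$ with a small multiple of a distribution in which $(X,Y)\sim P$, $U_0=X$, $\hat S_2$ is a function of $X$, and both distortions are zero. Use disjoint alphabets for $U_0$ in the two parts. This changes $\Delta$ and $r$ arbitrarily little, and it preserves $\Delta=0$ if that holds. We may thus assume that, for each $j$, either $\mathbb E d_j<D_j$ or $d_j=0$ almost surely.

*Codebook generation:* Put $c=I(U;X)-r(Q)$, that is,
$$c=\min\Big\{I(U;Y_1),\ I(V;Y_2)+I(U;Y_1|V),\ \min_{k\ge3}I(\hat S_2;Y_k)+I(U;Y_1|\hat S_2)\Big\}.$$
Define $b_0,b_1,b_2$ by
$$b_2=I(U;Y_1|V),\qquad b_1+b_2=\min\{c,I(U;Y_1|\hat S_2)\},\qquad b_0+b_1+b_2=c.$$
These numbers are nonnegative, and they satisfy
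$$\begin{gathered}b_2\le I(U;Y_1|V),\quad b_1+b_2\le I(U;Y_1|\hat S_2),\quad b_0+b_1+b_2\le I(U;Y_1),\\
b_0+b_1\le I(V;Y_2),\qquad b_0\le I(\hat S_2;Y_k)\quad(k\ge3).\end{gathered}\tag{23}$$

Fix $\epsilon>0$, and let $M=\lfloor2^{nR}\rfloor$ and $M_j=\lceil2^{n(b_j-\epsilon)}\rceil$. For $w\le M$ and $m_j\le M_j$, generate a random superposition codebook $\mathcal C$:

- $\hat s_2^n(w,m_0)$ according to $Q_{\hat S_2}^n$;
- $u_0^n(w,m_0,m_1)$ according to $Q_{U_0|\hat S_2}^n$;
- $u_1^n(w,m_0,m_1,m_2)$ according to $Q_{U_1|V}^n$.

*Decoding:* Given $w$, Decoder 1 looks for the unique $(m_0,m_1,m_2)$ whose codewords are jointly $Q$-typical with $y_1^n$. Decoder 2 looks for the unique $m_0$ such that the first two layers are jointly typical with $y_2^n$ for some $m_1$. Decoder $k\ge3$ looks for the unique $m_0$ whose first layer is jointly typical with $y_k^n$. Each outputs $\hat s_2^n(w,m_0)$, and Decoder 1 also applies $\Phi$ letter by letter.

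*A reference law:* Under $\tilde{\mathbb P}$, let the indices $(W,I_0,I_1,I_2)$ be uniform and independent of $\mathcal C$. Generate $(X^n,Y^n)$ from the selected codeword $U^n$ through $Q_{XY|U}^n$. Then $(U^n,X^n,Y^n)$ is i.i.d. with law $Q$.

Put $L=(W,I_0)$, and let $E$ be the event of success with $\hat S_2^n=\hat s_2^n(L)$. It is determined by $(\mathcal C,L,X^n,Y^n)$.

A decoding error whose first wrong index is $m_j$ is possible only if $M_j>1$. In that case the corresponding inequality in (23) holds for the code rates with margin $\epsilon-o(1)$. The packing lemma [19, Section 3.2], with a sufficiently small typicality parameter, shows that all decoding errors have vanishing probability. By the law of large numbers and Fano's inequality,
$$\tilde{\mathbb P}(E)\to1,\qquad H(I_1I_2|X^nY^nL\,\mathcal C)=o(n). \tag{24}$$

*Encoding:* On observing $x^n$, the encoder draws $L$ from $\tilde{\mathbb P}(\cdot|x^n,\mathcal C)$, or arbitrarily if this is undefined. It sends $W$ and sets $\hat S_2^n=\hat s_2^n(L)$. Let $\mathbb P$ be the resulting law when the source is $P^n$.

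*Probability of success:* Let $\mathsf D$ be the divergence of $\tilde{\mathbb P}$ from $\mathbb P$ as laws of $(\mathcal C,L,X^n,Y^n)$. With entropies computed under $\tilde{\mathbb P}$, (13) gives
$$\begin{aligned}\mathsf D&=n\ell-H(X^n|\mathcal C)-H(Y^n|X^nL\,\mathcal C)\\
&=n\Delta+I(X^n;\mathcal C)-I(I_1I_2;Y^n|X^nL\,\mathcal C).\end{aligned}\tag{25}$$
Define
$$\begin{aligned}a_0&=I(\hat S_2;X)-\tfrac1n\log(MM_0),\\
a_1&=I(V;X)-\tfrac1n\log(MM_0M_1),\\
a_2&=I(U;X)-\tfrac1n\log(MM_0M_1M_2),\end{aligned}$$
and $a=\max_ja_j$.

To bound $I(X^n;\mathcal C)$, note that $\tilde{\mathbb P}(x^n|\mathcal C)$ is the average of $Q^n(x^n|u^n)$ over all codewords. Condition on the selected indices, on $U^n$ and on $X^n$. The term of any other codeword has conditional mean $Q^n(X^n)$, $Q^n(X^n|\hat S_2^n)$ or $Q^n(X^n|V^n)$, according to the first layer at which its indices differ. Jensen's inequality gives
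$$I(X^n;\mathcal C)\le\mathbb E\log\Big(1+\frac{2^{\imath_0}}{MM_0}+\frac{2^{\imath_1}}{MM_0M_1}+\frac{2^{\imath_2}}{MM_0M_1M_2}\Big). \tag{26}$$
Here $\imath_0,\imath_1,\imath_2$ are the information densities of $X^n$ with $\hat S_2^n$, $V^n$ and $U^n$. Each is a sum of $n$ bounded i.i.d. terms, so
$$I(X^n;\mathcal C)\le n|a|^++O(\sqrt n).$$

For the last term of (25), we use
$$I(I_1I_2;X^n|L\,\mathcal C)\le nI(U;X|\hat S_2),\qquad I(I_2;X^n|I_1L\,\mathcal C)\le nI(U;X|V).$$
These imply
$$H(I_1I_2|X^nL\,\mathcal C)\ge n\max\{a_0-a_2,\ a_1-a_2,\ 0\}=n(a-a_2).$$
By (24), the mutual information subtracted in (25) is at least $n(a-a_2)-o(n)$.

Now $|a|^+-(a-a_2)\le|a_2|^+$ and $a_2\le r(Q)-R+3\epsilon+1/n$. Hence
$$\mathsf D\le n\big[\Delta(Q)+|r(Q)-R|^++3\epsilon\big]+o(n).$$
The data processing inequality gives $\tilde{\mathbb P}(E)\log(1/\mathbb P(E))\le\mathsf D+1$. Some realization of the codebook and of the encoder's randomness has success probability at least $\mathbb P(E)$. Letting $\epsilon\downarrow0$ and optimizing over $Q$, we conclude that
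$$\limsup_{n\to\infty}-\frac1n\log P_c^*(n,R)\le F(R). \tag{27}$$
This completes the proof of Theorem 1.

Finally, suppose that $\Delta(Q)=0$ and $R>r(Q)+3\epsilon$. Since $U-X-Y_1$, (23) gives $b_2\le I(U;X|V)$ and $b_1+b_2\le I(U;X|\hat S_2)$. Thus $a\le a_2+2/n$, which is negative and bounded away from zero for large $n$. By Hoeffding's inequality, the right side of (26) tends to zero. So $\mathsf D\to0$, and Pinsker's inequality gives $\mathbb P(E)\to1$. This is the direct part of Corollary 1. □

## Appendix B
## Proof of Theorem 2

Given an $(n,R)$ code, condition on success as in Appendix A. Use the resulting law as a test distribution for $P^n$, with common reconstruction $\hat S_2^n$, $U_0=W$ and constant $U_1$. Then $\Delta=-\log P_c$, and $r_j=H(T|Y_j^n)\le nR$ by (14). Hence
$$-\frac1n\log P_c^*(n,R)\ge F^{(n)}(R).$$

Conversely, apply (27) to $P^m$. On the fewer than $m$ leftover letters, all terminals use fixed reconstructions that have zero distortion for one source symbol of positive probability. This costs a constant factor in the probability of success. Therefore
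$$\limsup_{n\to\infty}-\frac1n\log P_c^*(n,R)\le\inf_mF^{(m)}(R).$$
The two bounds prove (11).

Next, for a fixed code, let $\pi_j(x^n)$ be the conditional probability, given $X^n=x^n$, that all requirements on the encoder and on Decoder $j$ are met. Then
$$P_c\le\mathbb E\min\{\pi_1,\pi_2\}\le\mathbb E\sqrt{\pi_1\pi_2}\le\sqrt{\mathbb E[\pi_1\pi_2]}.$$
The last expectation is the success probability of the same code for the source $P_XP_{Y_1|X}P_{Y_2|X}$. By Theorem 1, it is at most $2^{-nF^\perp(R)}$.

For $K=2$, the proof of (21) does not use (6). Together with Lemma 2, it gives $-\log P_c\ge n(\lambda-R)$. This proves (12).

Finally, if $R\le r(Q^*)$, then $\lambda-R\le G(R)\le F(R)\le\Delta(Q^*)+r(Q^*)-R=\lambda-R$. □

## Appendix C
## Proof of Theorem 3

Throughout, $K=2$ and both components are recovered losslessly. Put $N=100$ and $\rho=1/N$. For a source $P'$, define
$$\Psi(P')=\min_Q\{\Delta(Q)+\rho\,r_2(Q)\}.$$
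Product test distributions show that $\Psi$ is subadditive over products of sources. Since $|r-R|^+\ge\rho(r_2-R)$, every source $P$ satisfies
$$F^{(m)}(R)\ge\frac1m\Psi(P^m)-\rho R. \tag{28}$$

### A. A gain from two letters

Let $B=(B_j)_{j\in\mathbb Z_6}$ consist of six independent uniform $N$-bit strings. Let $\Theta$ be uniform on $\mathbb Z_6$ and independent of $B$. Write $B_{[\theta]}=(B_\theta,B_{\theta+1},B_{\theta+2})$. Define the source $P_\circ$ by taking $S_2$ constant and
$$S_1=B,\qquad Y_1=(\Theta,B_{[\Theta]}),\qquad Y_2=(\Theta,B_{[\Theta+1]}).$$
We prove that
$$\Psi(P_\circ^2)<2\Psi(P_\circ). \tag{29}$$

*Lower bound for one letter:* Let $Q$ be a test distribution with finite $\Delta$. Then $B$ is a function of $(U,Y_1)$. Given $B$, each of $Y_1$ and $Y$ is equivalent to $\Theta$. Hence
$$\begin{aligned}\Delta&=6N+\log6-H(B)-H(\Theta|BU),\\
r_2&=H(B)+H(\Theta|BU)-H(Y_2)-H(Y_1|V)+H(Y_2|V).\end{aligned}$$
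Use $H(B)\le6N$, $H(Y_2)\le3N+\log6$ and $H(\Theta|BU)\le H(\Theta|BV)$, and then condition on the value of $V$. This gives $\Psi(P_\circ)\ge3-\max_q\Gamma(q)$, where $q$ ranges over all pmfs of $(B,\Theta)$ and
$$\Gamma(q)=\rho\big[H(B_{[\Theta]}|\Theta)-H(B_{[\Theta+1]}|\Theta)\big]-(1-\rho)\big[\log6-H(\Theta|B)\big].$$

Fix $q$. Let $q_\theta$ be the law of $B_{[\theta]}$ given $\Theta=\theta-1$, chosen arbitrarily if this event has probability zero.

For a pmf $p$ on window $\theta\pm1$, define a pmf $\mathsf T_\theta p$ on window $\theta$ as follows: keep the marginal of the two shared strings, and make the third string uniform and independent. There are pmfs $p_\theta$ such that
$$p_\theta=\tfrac13\big(q_\theta+\mathsf T_\theta p_{\theta+1}+\mathsf T_\theta p_{\theta-1}\big),\qquad\theta\in\mathbb Z_6,$$
because the right side is a contraction, with factor $2/3$, in the maximum over $\theta$ of total variation distance. For every $b$, these pmfs satisfy
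$$p_\theta\ge\tfrac13q_\theta,\qquad p_\theta(b_{[\theta]})\ge\tfrac13\,2^{-N}p_{\theta\pm1}(b_{[\theta\pm1]}). \tag{30}$$
Windows $\theta$ and $\theta+3$ are disjoint, so three applications of the second inequality show that $p_\theta$ is strictly positive. Put
$$\xi(b,\theta)=\log p_{\theta+1}(b_{[\theta+1]})-\log p_\theta(b_{[\theta]}).$$
By (30) and telescoping, for every $b$,
$$|\xi(b,\theta)|\le N+\log3,\qquad\sum_\theta\xi(b,\theta)=0. \tag{31}$$

Nonnegativity of divergence and the first inequality in (30) give, respectively,
$$\begin{aligned}H(B_{[\Theta]}|\Theta)&\le-\mathbb E\log p_\Theta(B_{[\Theta]}),\\
H(B_{[\Theta+1]}|\Theta)&\ge-\mathbb E\log p_{\Theta+1}(B_{[\Theta+1]})-\log3.\end{aligned}$$
So the first bracket in $\Gamma$ is at most $\mathbb E\xi+\log3$. Maximizing over the law of $\Theta$ given $B=b$, we get
$$\begin{aligned}\Gamma(q)&\le\rho\log3+(1-\rho)\max_b\log\Big(\frac16\sum_\theta2^{\rho\xi(b,\theta)/(1-\rho)}\Big)\\
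&\le\rho\log3+(1-\rho)\log\frac{2^t+2^{-t}}2,\qquad t=\frac{N+\log3}{N-1}.\end{aligned}$$
The second step bounds the exponential by its chord and uses (31). For $N=100$ the last expression is $0.350\ldots$, so
$$\Psi(P_\circ)>2.64.$$

*Upper bound for two letters:* Mark the second letter by primes. Let $B,B'$ be independent and uniform, and independent of $(\Theta,\Theta')$. Take
$$U_0=(B_j\oplus B'_{-j})_{j\in\mathbb Z_6},\qquad U_1=(B,B').$$
Put $\sigma=\Theta+\Theta'+2$, and let $\|\sigma\|\in\{0,1,2,3\}$ be its distance from $0$ in $\mathbb Z_6$.

Given $U_0$, the vector $B$ is uniform. The two observations of Decoder 1 reveal the windows of $B$ that start at $\Theta$ and at $-\Theta'-2$. Together these contain $3+\|\sigma\|$ strings. For Decoder 2 the count is $3+\|\sigma+2\|$. Without $U_0$, the two decoders' observations have equal entropy. Hence
$$r_1=6N,\qquad r_2=6N-N\,\mathbb E\zeta,\qquad\zeta=\|\sigma\|-\|\sigma+2\|.$$
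For $\sigma=0,\dots,5$, the values of $\zeta$ are $-2,-2,0,2,2,0$. Also, $\Delta$ is the divergence of $Q_{\Theta\Theta'}$ from the uniform pmf. Choosing $Q_{\Theta\Theta'}$ proportional to $2^\zeta$ gives
$$\Psi(P_\circ^2)\le6-\log\frac{4+1+1/4}{3}=6-\log\frac74<5.20.$$
This proves (29).

### B. A gain over every finite number of letters

Let $\psi_j=\Psi(P_\circ^j)$, with $\psi_0=0$. By subadditivity, $\psi=\lim\psi_j/j=\inf_{j\ge1}\psi_j/j$ exists. It is finite because $r_2$ is bounded below by a linear function of $j$. By (29), $\psi_1>\psi$.

Define a source $P_\bullet$ as follows. Let $S_2=A$ be a fair bit that is included in both $Y_1$ and $Y_2$. If $A=1$, the remaining variables follow $P_\circ$. If $A=0$, they are all blank.

In a test distribution for $P_\bullet^m$ with finite $\Delta$, the vector $A^m$ is a function of each of $X$, $V$, $Y_1$ and $Y_2$. Therefore $\Delta+\rho r_2$ is the divergence of $Q_{A^m}$ from the uniform pmf, plus the average of the same functional for the conditional distributions given $A^m$. When $A^m$ has $j$ ones, the conditional distribution is an arbitrary test distribution for $P_\circ^j$. Minimizing over these and then over $Q_{A^m}$ gives
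$$2^{-\Psi(P_\bullet^m)}=2^{-m}\sum_{j=0}^m\binom mj2^{-\psi_j}.$$

Put $\bar\psi=-\log\big((1+2^{-\psi})/2\big)$. We have $\psi_j\ge j\psi$, with strict inequality at $j=1$. Also $\psi_j\le j\psi+o(m)$ uniformly in $j\le m$. It follows that
$$\frac1m\Psi(P_\bullet^m)>\bar\psi\ \text{ for every }m,\qquad\frac1m\Psi(P_\bullet^m)\to\bar\psi. \tag{32}$$

### C. Choice of the source and the rate

It remains to make $r_2$ the active constraint. Let $\mathcal Y_1,\mathcal Y_2$ be the side information alphabets of $P_\bullet$, and fix an integer $\nu\ge\log|\mathcal Y_1|+\log|\mathcal Y_2|$. Obtain $P$ from $P_\bullet$ by appending an independent uniform $\nu$-bit string $\Lambda$ to both $S_2$ and $Y_1$.

Let $Q'$ be a test distribution for $P^m$ with finite $\Delta$. Regarding $\Lambda^m$ as part of $U_0$ turns it into a test distribution $Q$ for $P_\bullet^m$. With $X$ denoting the source block of $P_\bullet^m$, (13) and (3) give
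$$\Delta(Q')=\Delta(Q)+m\nu-H(\Lambda^m|X),\qquad r_2(Q')=r_2(Q)+H(\Lambda^m|X).$$
Since $H(\Lambda^m|X)\le m\nu$, we get $\Psi(P^m)\ge\Psi(P_\bullet^m)+\rho m\nu$. By (28) and (32), the source $P$ satisfies
$$F^{(m)}(R)>\bar\psi+\rho(\nu-R)\qquad\text{for all }m\text{ and }R. \tag{33}$$

Now let $Q_m$ attain $\Psi(P_\bullet^m)$. Extend it to a test distribution $Q_m'$ for $P^m$ by adding an independent uniform $\Lambda^m$. This leaves $\Delta$ and $r_1$ unchanged and raises $r_2$ by $m\nu$. Under $Q_m$, we have $r_1-r_2\le m\log|\mathcal Y_2|\le m\nu$ and $r_2\ge-m\nu$. Therefore
$$r(Q_m')=r_2(Q_m)+m\nu\ge0.$$

The numbers $r(Q_m')/m$ are bounded, so along a subsequence they converge to some $R\ge0$. Along that subsequence, (32) gives
$$\frac1m\Delta(Q_m')=\frac1m\Psi(P_\bullet^m)+\rho\nu-\frac\rho m\,r(Q_m')\ \longrightarrow\ \bar\psi+\rho(\nu-R),$$
while $\frac1m|r(Q_m')-mR|^+\to0$. By (11),
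$$G(R)\le\bar\psi+\rho(\nu-R).$$
Comparison with (33) proves the theorem. □
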